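\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}{Property}
\newtheorem{question}{Question}

\newcommand{\form}[2]{\left\langle #1 \,|\, #2\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\class}[1]{\textup{\textbf{#1}}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\cc}{\mathbf{c}}\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}\newcommand{\pp}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}\newcommand{\yy}{\mathbf{y}}
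\newcommand{\zz}{\mathbf{z}}

\begin{document}

\title{A Short Proof of the Approximation and Smoothed Hardness\\
of Leontief Market Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Huang and Teng. Leontief exchange
economies have no fully polynomial-time approximation scheme unless
$\class{PPAD}\subseteq\class{P}$, and they cannot be solved in smoothed
polynomial time, under uniform or Gaussian perturbations, unless
$\class{PPAD}\subseteq\class{RP}$. Like theirs, the proof starts from the
hardness of approximate Nash equilibria. Its core is a one-line consequence of
Walras' law: in a suitable economy, every price vector yields strategies whose
regret is at most eight times the largest excess demand. The reduction loses
only a constant factor in accuracy. Hence, under the Exponential Time
Hypothesis for \class{PPAD}, it also rules out the approximation scheme that
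Huang and Teng conjectured.
\end{abstract}

\section{Introduction}

In a \emph{Leontief economy} $(\bE,\bD)$, $N$ traders exchange $m$ divisible
goods. Both matrices are non-negative and of size $m\times N$.
\begin{itemize}
\item Column $\ee_t$ of the \emph{endowment matrix} $\bE$ lists the goods that
trader $t$ owns. The total supply is $\bE\one$.
\item Column $\dd_t$ of the \emph{demand matrix} $\bD$ gives the proportions in
which she wants the goods. Her \emph{utility} for a bundle $\ww\geq\mathbf{0}$
is the largest $\lambda$ with $\lambda\dd_t\leq\ww$.
\end{itemize}
Prices are non-negative and sum to $1$. At prices $\pp$, trader $t$ can afford
the bundles that cost at most her budget $\form{\ee_t}{\pp}$. Following
\cite{DPS,HT}, we call $\pp$ an \emph{$\epsilon$-approximate equilibrium} if
there are bundles $\ww_1,\dots,\ww_N$ such that
\begin{enumerate}
\item[(i)] each $\ww_t$ costs at most $(1+\epsilon)\form{\ee_t}{\pp}$;
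\item[(ii)] each $\ww_t$ gives trader $t$ at least $1-\epsilon$ times the
utility of any bundle she can afford;
\item[(iii)] $\sum_t\ww_t\leq(1+\epsilon)\bE\one$.\footnote{Huang and Teng
write $\one$ for the supply, even after $\bE$ is perturbed. We use only an upper
bound on the supply, and it holds under both conventions.}
\end{enumerate}
An \emph{equilibrium} is the case $\epsilon=0$. Two questions about the
complexity of these notions concern us.

\begin{question}[Efficient Approximation?]
Is there an algorithm for $\epsilon$-approximate equilibria whose running time
is polynomial in the input size and $1/\epsilon$?
\end{question}

\begin{question}[Efficiency under Noise?]
If noise of magnitude $\sigma$ is added to $\bE$ and $\bD$, is there one whose
expected running time is polynomial in $m$, $N$, $1/\epsilon$ and $1/\sigma$?
\end{question}

Building on work of Ye \cite{Ye}, Codenotti, Saberi, Varadarajan and Ye
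\cite{CSVY} encoded two-person games as Leontief economies in which each trader
owns one good. Huang and Teng \cite{HT} proved that this encoding tolerates
approximation and noise. Combined with a theorem of Chen, Deng and Teng
\cite{CDT}, this answers both questions negatively, unless \class{PPAD} is
contained in \class{P} or in \class{RP}, respectively.

Their economy has one group of traders for each player. They show that the two
groups have nearly equal total prices, that they have comparable total
utilities, and that a trader whose good is under-demanded has small utility. A
threshold argument then combines these estimates into an error of
$O(n\sqrt{\epsilon}+n^{3/2}\sqrt{\sigma})$ for an $n\times n$ game.

We prove the same theorems without these estimates. Three choices make this
possible.
\begin{itemize}
\item We use one group of traders, with all demand coefficients in $[1,2]$.
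There is then nothing to balance, and additive noise in the demands is a small
relative error.
\item We discard the approximate bundles and recompute the exact demands of the
unperturbed economy at the given prices. Walras' law then holds with equality.
\item We compare two averages instead of bounding coordinates one at a time.
The regret is an average of non-negative numbers, and Walras' law evaluates an
average of the same numbers with comparable weights.
\end{itemize}
The resulting error is $96\max(\epsilon,n^2\sigma)$ under uniform noise.

Several ingredients are borrowed. The exact correspondence between symmetric
games and economies with $\bE=\bI$ comes from \cite{Ye,CSVY}. Symmetrizing a
game by taking pairs of strategies goes back to von Neumann in the zero-sum
case \cite{BvN}; see \cite{GHR} for symmetrizations of bimatrix games. Huang
and Teng already sum the budget constraints in their third estimate. The use of
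noise as a randomized reduction is due to Spielman and Teng \cite{STsurvey} and
appears in \cite{CDT,HT}. Our contribution is the combination of these ideas in
the analysis of Section~\ref{sec:analysis}.

\section{Notations}

Matrices and vectors are set in bold. A matrix $\bC$ has entries $c_{s,t}$ and
columns $\cc_t$. Inequalities between vectors hold entry by entry. We also use:
\begin{itemize}
\item $\PP^n$: the probability vectors in $\mathbb{R}^n$.
\item $\one$, $\bI$, $\bJ$: the all-ones vector, the identity matrix, and the
all-ones matrix.
\item $\form{\vv}{\ww}$: the inner product.
\item $\max(\vv)$ and $\|\vv\|_1$: the largest entry of $\vv$, and
$\sum_i|v_i|$.
\end{itemize}

\section{Approximate Nash Equilibria and Regret}

A \emph{two-person game} is a pair $(\bA,\bB)$ of $n\times n$ payoff matrices,
with entries normalized to lie in $[0,1]$. The \emph{regret} of mixed
strategies $\xx,\yy\in\PP^n$ is
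\[
R_{\bA,\bB}(\xx,\yy)=\bigl[\max(\bA\yy)-\xx^\top\bA\yy\bigr]
+\bigl[\max(\bB^\top\xx)-\xx^\top\bB\yy\bigr].
\]
Each bracket is the most that one player can gain by deviating, and so is
non-negative. The pair is an \emph{$\epsilon$-approximate Nash equilibrium} if
both brackets are at most $\epsilon$. In particular,
$R_{\bA,\bB}(\xx,\yy)\leq\epsilon$ suffices. For a symmetric game
$(\bC,\bC^\top)$ in which both players use $\zz$, we write
\[
R_{\bC}(\zz)=\max(\bC\zz)-\zz^\top\bC\zz .
\]
The two main theorems rest on one hardness result, the same one as in
\cite{HT}.

\begin{theorem}[Chen--Deng--Teng \cite{CDT}]\label{thm:CDT}
For every constant $c>0$, it is \class{PPAD}-hard to find an
$n^{-c}$-approximate Nash equilibrium of an $n\times n$ game with rational
payoffs in $[0,1]$.
\end{theorem}

\section{Leontief Economies: Approximation and Smoothed Hardness}

This section describes the reduction, states one lemma about it, and derives
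both theorems. The lemma is proved in Section~\ref{sec:analysis}.

\subsection{Economies with Positive Demands}

Let $\bC$ be an $N\times N$ matrix with entries in $[1,2]$, and consider the
economy $(\bI,\bC)$. For any prices $\pp\in\PP^N$, define
\begin{equation}\label{eq:u}
u_t=\frac{p_t}{\form{\cc_t}{\pp}},\qquad \zz=\frac{\uu}{\|\uu\|_1}.
\end{equation}
Trader $t$ attains her best utility $u_t$ by buying $u_t\cc_t$, so the total
demand is $\bC\uu$. Since $1\leq\form{\cc_t}{\pp}\leq2$, we have
$\pp/2\leq\uu\leq\pp$, and hence
\begin{equation}\label{eq:compare}
\tfrac12\leq\|\uu\|_1\leq1,\qquad \zz\leq2\pp .
\end{equation}
Every budget is spent in full, which gives \emph{Walras' law}:
\begin{equation}\label{eq:walras}
\form{\pp}{\bC\uu}=\sum_t u_t\form{\cc_t}{\pp}=\sum_t p_t=1 .
\end{equation}

In any economy whose demand matrix is strictly positive, the demand is likewise
continuous on the price simplex and obeys Walras' law. Such an economy has an
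equilibrium by the standard application of Brouwer's theorem \cite{Scarf}.

\subsection{Reduction from Games to Markets}

Given an $n\times n$ game $(\bA,\bB)$, let $N=n^2$. Index both goods and
traders by pairs of pure strategies, and set
\begin{equation}\label{eq:C}
c_{(i,j),(k,l)}=1+\frac{a_{i,l}+b_{k,j}}{2}\ \in[1,2].
\end{equation}
The economy is $(\bI,\bC)$. One can read $\bC$ as the symmetric game in which
two people play $(\bA,\bB)$ twice, once in each role. To \emph{decode} a price
vector $\pp$, compute $\zz$ by (\ref{eq:u}) and take its two marginals:
\[
x_k=\sum_l z_{(k,l)},\qquad y_l=\sum_k z_{(k,l)} .
\]
The construction and the decoding take polynomial time.

\begin{lemma}[From Prices to Strategies]\label{lem:main}
Let $(\bE,\bD)$ be a Leontief economy whose entries differ from those of
$(\bI,\bC)$ by at most $\tau\geq0$, and let $\pp$ be an $\epsilon$-approximate
equilibrium of $(\bE,\bD)$. If $\delta=\max(\epsilon,N\tau)<1$, then the
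strategies decoded from $\pp$ satisfy $R_{\bA,\bB}(\xx,\yy)\leq96\delta$.
\end{lemma}

\begin{theorem}[Hardness of Approximation]\label{thm:approx}
For every constant $c>0$, it is \class{PPAD}-hard to find an
$N^{-c}$-approximate equilibrium of a Leontief economy with $N$ goods and $N$
traders. This holds even when $\bE=\bI$ and all demand coefficients lie in
$[1,2]$. In particular, there is no fully polynomial-time approximation scheme
unless $\class{PPAD}\subseteq\class{P}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:main} with $\tau=0$, an $N^{-c}$-approximate equilibrium of
$(\bI,\bC)$ decodes to strategies of regret at most $96n^{-2c}$. This is at
most $n^{-c}$ once $n^c\geq96$, and smaller games can be solved by enumerating
supports. Now apply Theorem~\ref{thm:CDT}.
\end{proof}

\subsection{Smoothed Complexity}

A \emph{$\sigma$-perturbation} of an economy adds independent noise to every
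entry of both matrices, and then replaces negative entries by $0$. The noise is
either uniform on $[-\sigma,\sigma]$ or Gaussian with mean $0$ and variance
$\sigma^2$. The \emph{smoothed complexity} of an algorithm \cite{ST,HT} is its
largest expected running time on a $\sigma$-perturbation of an $N\times N$
economy with endowments in $[0,1]$ and demands in $[0,2]$. We require a correct
answer only on economies that have an equilibrium. As in \cite{HT}, the
reduction may sample real perturbations. As in \cite{CDT}, \class{RP} denotes
the search problems solvable in randomized polynomial time.

\begin{theorem}[Smoothed Hardness]\label{thm:smoothed}
Unless $\class{PPAD}\subseteq\class{RP}$, no algorithm for
$\epsilon$-approximate equilibria of Leontief economies has smoothed complexity
polynomial in $N$, $1/\epsilon$ and $1/\sigma$, under either uniform or
Gaussian perturbations. In particular, no algorithm for exact equilibria has
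smoothed complexity polynomial in $N$ and $1/\sigma$.
\end{theorem}

\begin{proof}
Suppose that $W$ is such an algorithm. Given an $n\times n$ game $(\bA,\bB)$,
build $(\bI,\bC)$ and put
\[
\epsilon=\frac1{100n},\qquad \tau=\frac{\epsilon}{N},\qquad
\sigma=\frac{\tau}{4N}.
\]
For these parameters, the smoothed complexity of $W$ is at most a polynomial
$T=T(n)$. Run $W$ for $8T$ steps on a $\sigma$-perturbation of $(\bI,\bC)$. If
it returns prices, decode them, and output the strategies if their regret is at
most $1/n$.

In both models, each of the $2N^2$ noise variables has mean $0$ and variance at
most $\sigma^2$. By Chebyshev's inequality, the probability that any of them
exceeds $\tau$ in absolute value is at most $2N^2\sigma^2/\tau^2=1/8$.
Replacing a negative entry by $0$ only moves it closer to its original value.
By Markov's inequality, $W$ is cut off with probability at most $1/8$.

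So with probability at least $3/4$, every entry moves by at most $\tau$ and $W$
finishes. The demand matrix is then positive, so an equilibrium exists and $W$
answers correctly. Lemma~\ref{lem:main} bounds the regret by
$96\epsilon<1/n$.\footnote{Irrational prices can be rounded before decoding.
For $\pp,\pp'\in\PP^N$, (\ref{eq:u}) gives
$|u_t-u_t'|\leq|p_t-p_t'|+2p_t'\|\pp-\pp'\|_1$, so $\max(\bC\uu)$ changes by at
most $6\|\pp-\pp'\|_1$. By (\ref{eq:final}) below, the bound on the regret
grows by at most $48\|\pp-\pp'\|_1$. Thus $O(\log n)$ bits per price suffice.}
By Theorem~\ref{thm:CDT} with $c=1$, we get $\class{PPAD}\subseteq\class{RP}$.
\end{proof}

The theorem applies in particular to Scarf's algorithm \cite{Scarf}.

\section{Analysis of the Reduction}\label{sec:analysis}

We now prove Lemma~\ref{lem:main} from two properties of the largest excess
demand $\max(\bC\uu)-1$. Both hold for every $N\times N$ matrix $\bC$ with
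entries in $[1,2]$. Throughout, $\uu$ and $\zz$ are computed by (\ref{eq:u})
from $\pp$ and the \emph{unperturbed} matrix $\bC$.

\begin{property}[Excess Demand Bounds Regret]\label{pro:regret}
For every $\pp\in\PP^N$,
\[
R_{\bC}(\zz)\leq4\bigl(\max(\bC\uu)-1\bigr).
\]
\end{property}

\begin{proof}
The vector $\rr=\max(\bC\zz)\one-\bC\zz$ is non-negative. By
(\ref{eq:compare}) and (\ref{eq:walras}),
\[
0\leq R_{\bC}(\zz)=\form{\zz}{\rr}\leq2\form{\pp}{\rr}
=2\cdot\frac{\max(\bC\uu)-1}{\|\uu\|_1}
\leq4\bigl(\max(\bC\uu)-1\bigr).\qedhere
\]
\end{proof}

\begin{property}[Excess Demand is Small]\label{pro:excess}
Under the hypotheses of Lemma~\ref{lem:main}, $\max(\bC\uu)-1\leq12\delta$.
\end{property}

\begin{proof}
The entries of $\bC$ are at least $1$, those of $\bE$ are non-negative, and
$\tau\leq N\tau\leq\delta$. Therefore
\[
(1-\delta)\cc_t\leq\dd_t\leq(1+\delta)\cc_t,\qquad
\form{\ee_t}{\pp}\geq(1-\delta)p_t,\qquad
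\bE\one\leq(1+\delta)\one .
\]
Trader $t$ can afford utility $\form{\ee_t}{\pp}/\form{\dd_t}{\pp}$. By (ii),
her bundle satisfies
\[
\ww_t\geq(1-\delta)\frac{\form{\ee_t}{\pp}}{\form{\dd_t}{\pp}}\,\dd_t
\geq\frac{(1-\delta)^3}{1+\delta}\,u_t\cc_t .
\]
By (iii), the bundles sum to at most $(1+\delta)^2\one$, so
$\bigl(\frac{1-\delta}{1+\delta}\bigr)^3\max(\bC\uu)\leq1$. The coefficient is
at least $(1-\delta)^6\geq1-6\delta$, and $\max(\bC\uu)\leq2\|\uu\|_1\leq2$.
Hence $\max(\bC\uu)-1\leq6\delta\max(\bC\uu)\leq12\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By (\ref{eq:C}) and the definition of the marginals,
\[
(\bC\zz)_{(i,j)}=1+\tfrac12\bigl((\bA\yy)_i+(\bB^\top\xx)_j\bigr).
\]
The largest of these numbers is
$1+\frac12\bigl(\max(\bA\yy)+\max(\bB^\top\xx)\bigr)$, and their average under
$\zz$ is $1+\frac12\bigl(\xx^\top\bA\yy+\xx^\top\bB\yy\bigr)$. Subtracting, and
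applying the two properties, we obtain
\begin{equation}\label{eq:final}
R_{\bA,\bB}(\xx,\yy)=2R_{\bC}(\zz)\leq8\bigl(\max(\bC\uu)-1\bigr)\leq96\delta,
\end{equation}
as claimed.
\end{proof}

\section{Remarks and Open Questions}

The proofs of Theorems~\ref{thm:approx} and~\ref{thm:smoothed} are complete and
use nothing from this section.

\subsection{Other Markets and Hardness Results}

The later hardness results known to us concern exact equilibria or other
classes of economies. Garg, Mehta, Vazirani and Yazdanbod \cite{GMVY} showed
that exact Leontief equilibria are \class{FIXP}-hard. Deng and Du \cite{DD}
proved hardness of approximation for economies that meet all the hypotheses of
the Arrow--Debreu theorem. Chen, Dai, Du and Teng \cite{CDDT} treated separable
piecewise-linear concave utilities, for which Deligkas, Fearnley, Hollender and
Melissourgos \cite{DFHM} obtained hardness at a constant clearing error. Chen,
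Paparas and Yannakakis \cite{CPY} treated CES utilities. Their general theorem
also covers Leontief traders, provided that linear traders are allowed as well.

\subsection{Economies of Linear Size}

Our economy has $n^2$ goods, whereas that of \cite{HT} has $2n$. The theorems
are unaffected, but the smaller size can be recovered at the cost of one
balancing step. Use the familiar block symmetrization (see \cite{GHR,CSVY}):
\[
\bC=\bJ+\bM,\qquad
\bM=\frac12\begin{pmatrix}\mathbf{0}&\bJ+\bA\\(\bJ+\bB)^\top&\mathbf{0}\end{pmatrix}.
\]
With $N=2n$, Properties~\ref{pro:regret} and~\ref{pro:excess} give
$\rho:=R_{\bM}(\zz)=R_{\bC}(\zz)\leq48\delta$. Write
$\zz=(\alpha\xx,\beta\yy)$ with $\xx,\yy\in\PP^n$ and $\alpha+\beta=1$. We
claim that $R_{\bA,\bB}(\xx,\yy)\leq32\rho$.

The regret never exceeds $2$, so we may assume $\rho\leq1/8$. Since
$\max(\bM\zz)\geq\max(\alpha,\beta)/2\geq1/4$ and
$\zz^\top\bM\zz\leq2\alpha\beta$, we get $\alpha\beta\geq1/16$. Next,
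$\max(\bM\zz)$ is at least $\alpha$ times the maximum over the first block plus
$\beta$ times the maximum over the second. Subtracting $\zz^\top\bM\zz$ gives
$\rho\geq\frac12\alpha\beta\,R_{\bA,\bB}(\xx,\yy)$, which proves the claim.

\subsection{Constant Accuracy and Open Questions}

Huang and Teng conjectured that Leontief economies have a polynomial-time
approximation scheme. The Exponential Time Hypothesis for \class{PPAD} asserts
that \textsc{End-of-Line} instances of size $s$ require time
$2^{\tilde\Omega(s)}$. Rubinstein \cite{Rubinstein} proved that, under this
hypothesis and for some constant $\epsilon_0\in(0,1)$, finding an
$\epsilon_0$-approximate Nash equilibrium of an $n\times n$ game requires time
$n^{\log^{1-o(1)}n}$.

\begin{corollary}[No Approximation Scheme]
Under the Exponential Time Hypothesis for \class{PPAD}, finding an
$(\epsilon_0/96)$-approximate equilibrium of a Leontief economy with $N$ goods
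and $N$ traders requires time $N^{\log^{1-o(1)}N}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:main} with $\tau=0$, and recall that $N=n^2$.
\end{proof}

Two questions lie beyond this argument. Games can be solved to constant
accuracy in quasi-polynomial time \cite{LMM}, so our reduction is unlikely to
settle the first.

\begin{question}[Constant Accuracy?]
Is there a constant $\epsilon>0$ for which finding an $\epsilon$-approximate
equilibrium of a Leontief economy is \class{PPAD}-hard?
\end{question}

The second concerns the other conjecture of \cite{HT}. Games remain hard under
noise of constant magnitude \cite{BBHR}, but Lemma~\ref{lem:main} needs noise
below $1/N$.

\begin{question}[Constant Noise?]
Do exact equilibria of Leontief economies remain hard to find under
perturbations of constant magnitude?
\end{question}

\end{document}
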